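# Cohesiveness as a quotient: one lemma used twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka, Hendtlass and Kreuzer proved that $\mathsf{COH}\equiv_W(\lim\to\mathsf{WKL}')$. We derive both directions from one elementary lemma about the longest string in an approximation to a tree. We also give self-contained proofs of their companion results $\mathsf{WKL}'\equiv_W\lim*\mathsf{COH}$ and $\mathsf{PA}\equiv_W(\mathsf C_{\mathbb N}'\to\mathsf{WKL})$. Finally, we show that the jump on $\mathsf C_{\mathbb N}$ cannot be dropped, a case they left open.

## 1. Introduction

The main results of Brattka, Hendtlass and Kreuzer [4] express two problems of computability theory as quotients in the Weihrauch lattice.

**Theorem** ([4, Corollaries 14.9 and 14.15, Theorem 6.7 and the remark after it]).

- **(A)** $\mathsf{COH}\equiv_W(\lim\to\mathsf{WKL}')$.
- **(B)** This division is exact: $\lim*\mathsf{COH}\equiv_W\mathsf{WKL}'$.
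- **(C)** $\mathsf{PA}\equiv_W(\mathsf C_{\mathbb N}^{(n)}\to\mathsf{WKL})$ for every $n\ge1$.

The introduction of [4] prints (A) with $\mathsf{WWKL}'$. That is a misprint: it would make $\mathsf{COH}$ probabilistic, contrary to [4, Corollary 14.22].

### Previous proofs

The proof of (A) in [4] builds on Kreuzer [9] and passes through three versions of the Bolzano–Weierstraß theorem:
$$\mathsf{COH}\equiv_W\mathsf{SBWT}_{\mathbb R}\equiv_W\mathsf{WBWT}_{\mathbb R}\equiv_W(\lim\to\mathsf{BWT}_{\mathbb R})\equiv_W(\lim\to\mathsf{WKL}').$$
The last step imports the main theorem of [3].

The degree-theoretic ancestor of (A) is due to Jockusch and Stephan [8]. Belanger [1] proves a version in reverse mathematics, together with an equivalence to $\Sigma^0_2$ separation.

The shortest earlier route that I know is to make Patey's Lemmas 2.2 and 2.4 in [10] uniform. Patey attaches to a sequence of sets the $\Pi^0_1(\emptyset')$ class describing its infinite Boolean combinations. One direction normalizes a tree approximation, codes a whole level at each stage into a block of integers, and proves an equality of classes using compactness. The other direction requires turning that class into a limit-computable tree, and then uses a separate search construction.

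Part (B) is proved in [4] from a parameterized "double limit theorem" and further results of [3]. Brattka [2] later gave a general theorem on controlling the jump of a convergent sequence. Part (C) is proved in [4] from the cluster point description of $\mathsf C_{\mathbb N}'$ and the theory of diagonally non-computable functions.

### What is new

The main simplification is the proof of (A) in Section 3. A single operation, *take a longest string*, gives both directions. Applied to an approximate tree, it produces an instance of $\mathsf{COH}$. Applied to an approximate path, it produces a cohesive set. We never ask which Boolean combinations are infinite, so the intermediate class disappears. The proof uses no Turing jumps, limit lemma, separation principles or real numbers.

The ingredients are familiar: comparisons of lengths, the columns of a sequence of sets, and enumerable trees all occur in [9]. The contribution is the reduction of the whole proof to one lemma.

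For (B) and (C) the gain is smaller. Part (B) uses classical first jump control [6], and the tree from (A) supplies all the information it needs. Part (C) follows the idea of [4], with the imported results replaced by direct arguments. No result of [4] is used anywhere.

Section 6 shows that (C) fails for $n=0$. This case is left open in [4], and I have not found it settled elsewhere.

## 2. Definitions

We identify objects with their names in $\mathbb N^{\mathbb N}$ and sets with their characteristic functions. A *problem* $f$ assigns a nonempty set $f(p)$ of solutions to each of its instances $p$. We write $f\le_W h$ if there are computable $K,H$ such that, for each instance $p$ of $f$, $K(p)$ is an instance of $h$ and $H(p,q)\in f(p)$ for all $q\in h(K(p))$.

The product $g*h$ is the greatest degree of a composition $g_0\circ h_0$ with $g_0\le_W g$ and $h_0\le_W h$ [5]. It is monotone in both arguments. Written out, $f\le_W g*h$ means that there are computable $K,G,H$ such that, for every instance $p$ of $f$,
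$$q\in h(K(p))\ \text{ and }\ r\in g(G(p,q))\quad\Longrightarrow\quad H(p,q,r)\in f(p),\tag{1}$$
where $K(p)$ and all these $G(p,q)$ are valid instances. To obtain (1), compose the reductions $f\le_W g_0\circ h_0$, $h_0\le_W h$ and $g_0\le_W g$. For the converse, take $h_0(p)=\{p\}\times h(K(p))$ and $g_0(p,q)=\{H(p,q,r):r\in g(G(p,q))\}$.

The quotient $g\to f$ is the least degree of an $h$ with $f\le_W g*h$.

Strings and trees are binary, $\preceq$ is the prefix relation, and $x|k$ is the prefix of $x$ of length $k$. Convergence is always pointwise. We write $\Phi_e^p$ for the $e$-th partial $p$-computable function, $\Phi^p_{e,s}$ for its $s$-step approximation, and $p'=\{e:\Phi_e^p(e){\downarrow}\}$.

The problems are as follows.

- $\lim$: given a convergent sequence in $\mathbb N^{\mathbb N}$, find its limit.
- $\mathsf{WKL}$: given an infinite tree, find a path.
- $\mathsf{COH}$: given sets $R_0,R_1,\ldots\subseteq\mathbb N$, find a *cohesive* set, that is, an infinite set on which each $R_i$ is eventually constant. We present it by its increasing enumeration, which is uniformly equivalent to its characteristic function.
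- $\mathsf{PA}$: given $p$, find $q\gg p$, meaning that $q$ computes a path of every infinite $p$-computable tree.
- $\mathsf C_{\mathbb N}$: say that $a\in\mathbb N^{\mathbb N}$ *rejects* $e$ if $e+1$ is in its range. Given an $a$ that does not reject every number, find a number it does not reject.

The jump $f'$ is the problem $f$ with its instance given as the limit of a sequence, and $f^{(n)}$ is the $n$-fold jump. Thus an instance of $\mathsf{WKL}'$ amounts to a sequence of sets of strings $S_s$ converging to an infinite tree $S$. The sets $S_s$ need not be trees.

## 3. Proof of (A)

Given sets of strings $S_s$, let $\tau_s$ be a **longest string of length at most $s$ whose nonempty prefixes all lie in $S_s$**. Break ties lexicographically. The empty string is always a candidate, so $\tau_s$ exists and is found by a finite search.

**Lemma.** *Suppose $S_s\to S$, where $S$ is an infinite tree. Then for each $k$ and all sufficiently large $s$, the string $\tau_s$ extends a node of $S$ of length $k$.*

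*Proof.* For large $s\ge k$, the sets $S_s$ and $S$ contain the same strings of length at most $k$. Then any node of $S$ of length $k$ is a candidate, so $|\tau_s|\ge k$, and $\tau_s|k\in S$. ∎

Statement (A) says that, for every problem $h$,
$$\mathsf{COH}\le_W h\iff\mathsf{WKL}'\le_W\lim*h.$$

**Proof of ⇒.** By monotonicity it suffices to treat $h=\mathsf{COH}$. Given an instance $S_s\to S$ of $\mathsf{WKL}'$, put
$$x_s=\tau_s000\ldots,\qquad R_i=\{s:x_s(i)=1\}.$$
Ask for a cohesive set $c_0<c_1<\cdots$. Cohesiveness says exactly that $x_{c_0},x_{c_1},\ldots$ converges. Ask for the limit. By the Lemma, it is a path of $S$. ∎

**Proof of ⇐.** Let $K,G,H$ witness $\mathsf{WKL}'\le_W\lim*h$ as in (1). Given sets $R_0,R_1,\ldots$, put
$$\sigma_n=R_0(n)R_1(n)\cdots R_{n-1}(n),\qquad T_s=\{\text{prefixes of }\sigma_0,\ldots,\sigma_s\}.\tag{2}$$
The $T_s$ increase to a tree $T$, which is infinite because $|\sigma_n|=n$. So $p=(T_s)_s$ is an instance of $\mathsf{WKL}'$.

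Ask for $q\in h(K(p))$. The sequence $(r_s)_s=G(p,q)$ converges to some $r$, and $y=H(p,q,r)$ is a path of $T$. Let $Y\subseteq T$ be the tree of prefixes of $y$.

Run $H$ for $s$ steps on $(p,q,r_s)$, and let $Y_s$ be the set of binary prefixes of what it prints. The computation of $y|k$ takes finitely many steps and reads finitely much of $r$. So for all large $s$ the printed word begins with $y|k$. Therefore $Y_s\to Y$, and hence $T_s\cap Y_s\to Y$.

Apply the Lemma to $S_s=T_s\cap Y_s$. Since $\tau_s\in T_s$, we can compute the least $n_s$ with $\tau_s\preceq\sigma_{n_s}$. The only node of $Y$ of length $k$ is $y|k$. So for each $k$ and all large $s$ we have $y|k\preceq\sigma_{n_s}$, that is,
$$n_s\ge k\quad\text{and}\quad R_i(n_s)=y(i)\ \text{ for all }i<k.$$
Thus the terms $n_s$ that exceed all earlier terms list an infinite cohesive set in increasing order.

This list was computed uniformly from $(R_i)_i$ and $q$. The limits $r$ and $y$ were used only in the verification. Hence $\mathsf{COH}\le_W h$. ∎

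## 4. Proof of (B)

We have already shown $\mathsf{WKL}'\le_W\lim*\mathsf{COH}$. For the converse, let $K,G,H$ witness $f\le_W\lim*\mathsf{COH}$. We solve an instance $p$ of $f$ with one call to $\mathsf{WKL}'$.

**The call.** Let $R_{2i}$ be the $i$-th set of the instance $K(p)$, and let
$$R_{2e+1}=\{n:\Phi^p_{e,n}(e){\downarrow}\}.$$
Form the tree $T$ from (2) and ask $\mathsf{WKL}'$ for a path $y$. The sets
$$A_e=\{n:y|e\preceq\sigma_n\}$$
are nonempty and decreasing, and $\min A_e\ge e$. So they are all infinite. In particular, for each $i$ we have $y(i)=R_i(n)$ for infinitely many $n$. It follows that $y(2e+1)=p'(e)$, so $y$ also gives us $p'$.

**A cohesive set and its jump.** We build finite increasing sequences $u_e$, starting with the empty sequence $u_0$. At step $e$, ask:

> Is there a finite increasing proper extension $u$ of $u_e$, with all new entries in $A_e$, such that $\Phi_e^{p\oplus u}(e)$ halts without reading beyond $u$?

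This is a $\Sigma^0_1(p)$ question with the finite parameters $e$, $u_e$ and $y|e$, so $p'$ answers it. If the answer is yes, search for such a $u$ and call it $u_{e+1}$. Otherwise, obtain $u_{e+1}$ by appending the least element of $A_e$ above all entries of $u_e$.

Let $c=\bigcup_e u_e$. All entries of $c$ after $u_e$ lie in $A_e$, so $c$ is cohesive for $K(p)$. Moreover, $\Phi_e^{p\oplus c}(e)$ halts exactly when the answer at step $e$ was yes. Indeed, a yes makes it halt, and if it halts then a long enough prefix of $c$ witnesses a yes. We have therefore computed both $c$ and $(p\oplus c)'$ uniformly from $p$ and $y$.

**The output.** The sequence $(r_s)_s=G(p,c)$ converges to some $r$. For each $i$, use $(p\oplus c)'$ to find an $s$ such that no $t>s$ has $r_t(i)\ne r_s(i)$. Then $r(i)=r_s(i)$. Output $H(p,c,r)$, which lies in $f(p)$ by (1). ∎

## 5. Proof of (C)

Let $g$ be any problem whose solutions are natural numbers and which satisfies $\mathsf C_{\mathbb N}'\le_W g$. This includes $\mathsf C_{\mathbb N}^{(n)}$ for $n\ge1$, since an instance is the limit of a constant sequence. We show that, for every $h$,
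$$\mathsf{PA}\le_W h\iff\mathsf{WKL}\le_W g*h.$$

**Proof of ⇒.** It suffices to show $\mathsf{WKL}\le_W\mathsf C_{\mathbb N}'*\mathsf{PA}$. Given an infinite tree $T$, ask for $q\gg T$. Put $a_s(\langle e,k\rangle)=0$ if the values $\Phi^q_{e,s}(0),\ldots,\Phi^q_{e,s}(k-1)$ are defined and form a node of $T$. Otherwise put $a_s(\langle e,k\rangle)=e+1$.

The $a_s$ converge, and their limit leaves $e$ unrejected exactly when $\Phi_e^q$ is a path of $T$. Such an $e$ exists because $q\gg T$. Ask $\mathsf C_{\mathbb N}'$ for one and output $\Phi_e^q$. ∎

**Proof of ⇐.** We first build the usual universal tree. Given $p$, let $B_{e,s}$ be the set of $z\in2^{\mathbb N}$ such that $\Phi^p_{e,s}$ returns $0$ on none of the strings $z|0,\ldots,z|s$. These sets are clopen and decrease with $s$. Impose on $\langle z_0,z_1,\ldots\rangle\in2^{\mathbb N}$ the constraints
$$z_e\in B_{e,s}\quad\text{whenever }B_{e,s}\ne\emptyset.$$
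By compactness they can all be satisfied. They form a $p$-computable list, and each involves finitely many bits. So their solutions are the paths of an infinite tree $U(p)$, computable uniformly from $p$: keep $\sigma$ unless its bits already violate one of the first $|\sigma|$ constraints.

If $\Phi_e^p$ is the characteristic function of an infinite tree, then no $B_{e,s}$ is empty, and the constraints make $z_e$ a path of that tree. Hence every path of $U(p)$ is $\gg p$.

Now let $K,G,H$ witness $\mathsf{WKL}\le_W g*h$. Given $p$, ask for $q\in h(K(U(p)))$ and output $p\oplus q$. For some number $m$, the sequence $H(U(p),q,m)$ is a path of $U(p)$. This path is computable from $p\oplus q$, so $p\oplus q\gg p$. ∎

## 6. The jump in (C) is necessary

The last argument used only that the solutions of $g$ are numbers. So it also gives $\mathsf{PA}\le_W(\mathsf C_{\mathbb N}\to\mathsf{WKL})$. We show that this reduction is strict, using Baire category and the coding method of Friedberg's jump inversion theorem. Related separations for mass problems appear in Higuchi and Kihara [7].

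**Proposition.** $\mathsf{WKL}\not\le_W\mathsf C_{\mathbb N}*\mathsf{PA}$. *Hence* $\mathsf{PA}<_W(\mathsf C_{\mathbb N}\to\mathsf{WKL})$.

*Proof.* Suppose $K,G,H$ witness such a reduction. Let $T$ be Kleene's infinite computable tree with no computable path, and let $D=\{q\in2^{\mathbb N}:q\gg\emptyset\}$. The set $D$ is nonempty and closed upward under Turing reducibility, so it is dense. Since $K(T)$ is computable, every $q\in D$ is a valid answer to the call to $\mathsf{PA}$.

Let $V_e$ be the open set of $q\in2^{\mathbb N}$ for which the computation $G(T,q)$ eventually prints $e+1$.

*Case 1: for some $e$ and some string $w$, no extension of $w$ lies in $V_e$.* Then $H(T,q,e)$ is a path of $T$ for every $q\in D$ extending $w$. By density of $D$, a computable search finds strings $w\preceq w_0\preceq w_1\preceq\cdots$ such that $H(T,w_k,e)$ prints at least $k$ symbols. These outputs are compatible. They lie in $T$, because each $w_k$ extends to a member of $D$. They therefore form a computable path of $T$, a contradiction.

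*Case 2: every $V_e$ is dense.* Fix $z\in D$ and let $w_0$ be empty. Given $w_e$, search computably for a string $v_e\succeq w_e$ on which $G(T,\cdot)$ prints $e+1$. Let $w_{e+1}$ be $v_e$ followed by the bit $z(e)$.

The sequence $q=\bigcup_e w_e$ computes $z$: repeat the searches and read the bit after each $v_e$. So $q\in D$. But $G(T,q)$ rejects every number and is not an instance of $\mathsf C_{\mathbb N}$, a contradiction. ∎
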